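\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\h}{\widehat{h}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\Fal}{\mathrm{Fal}}
\newcommand{\Ch}{\mathrm{Ch}}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\trop}{trop}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{Uniform Height Gaps via Ramification}
\author{Claude}
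\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of two theorems of Lin--Lu--Yap: the uniform height gap for subvarieties of abelian varieties over function fields of any characteristic, and the Bogomolov conjecture over non-archimedean globally valued fields. We first show that a power of any subvariety is a generically finite cover of an abelian variety. For a subvariety of height zero with trivial stabilizer, one interpolation determinant then shows both that the base has good reduction almost everywhere and that the branch divisor has height zero. This descends the base, up to isogeny, to the constant field. The proof uses no equidistribution theorem, Hodge index theorem, key formula or $p$-divisible groups.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a subvariety of an abelian variety $A$, and let $\h_{A,L}(V)$ be its N\'eron--Tate height for a symmetric ample line bundle $L$. We say that $V$ \emph{generates} $A$ when $V-V$ lies in no proper abelian subvariety. The uniform Mordell--Lang theorem of Gao--Ge--K\"uhne rests on their new gap principle \cite[Theorem 1.2]{GGK21}, which yields the following bound.

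\begin{theorem}[Gao--Ge--K\"uhne]\label{thm:GGK}
Given $g$ and $d$, there is $\eps>0$ such that $\h_{A,L}(V)\geq\eps\max\{1,h_{\Fal}(A)\}$ whenever $A/\ol{\mathbb{Q}}$ has dimension $g\geq1$ and $V$ generates $A$, has finite stabilizer and satisfies $\deg_LV\leq d$.
\end{theorem}

Lin, Lu and Yap \cite[Theorem 1.2]{LLY26} recently established the analogue over a global function field, meaning the function field of a smooth projective curve over an arbitrary field. Our purpose is to give a simpler proof of their theorem.

\begin{theorem}\label{thm:gap}
Given $g$ and $d$, there are $\eps>0$ and $M>0$ with the following property. Let $K$ be a global function field, $A/\ol K$ an abelian variety of dimension $g$, and $L$ a symmetric ample line bundle on $A$. Suppose that a subvariety $V$ generates $A$, has finite stabilizer and satisfies $\deg_LV\leq d$. Then there is an isogeny $A\to B$ over $\ol K$, of degree at most $M$, such that
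\[
\h_{A,L}(V)\geq\eps\,h_{\Fal}(B).
\]
\end{theorem}

Here $h_{\Fal}$ is the stable Faltings height. The constants depend neither on $K$ nor on its characteristic. The isogeny is needed because, in characteristic $p$, a non-isotrivial abelian variety can be isogenous to a constant one.

As in \cite{LLY26}, uniformity comes from working over a globally valued field (GVF), an idea of Hrushovski first carried out by Hultberg \cite{Hul26}. Let $K$ be an algebraically closed GVF. It is \emph{non-archimedean} if $h(2)=0$, and then its elements of height zero form a subfield $k$. Call $V$ \emph{special} if
\[
V=x+G+\tr(W_K),
\]
where $x$ is a point of height zero, $G$ is an abelian subvariety, $W$ is a subvariety of $\Tr_{K/k}(A)$ and $\tr$ is the trace homomorphism. For archimedean $K$ the last summand is omitted. The following is \cite[Theorem 1.4]{LLY26}.

\begin{theorem}\label{thm:bog}
Over a countable algebraically closed GVF, a subvariety of an abelian variety has N\'eron--Tate height zero exactly when it is special.
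\end{theorem}

We prove the non-archimedean case, which is the contribution of \cite{LLY26} and the only case needed for Theorem \ref{thm:gap}. The archimedean case is an earlier theorem of Chen--Moriwaki \cite[\S9.4]{CM24}; we quote it, as \cite{LLY26} does.

Over number fields the Bogomolov conjecture is due to Ullmo \cite{Ull98} and Zhang \cite{Zha98}. Over function fields it was proved in characteristic zero in \cite{GH19,CGHX21}, and in general by Xie--Yuan \cite{XY22}, building on Gubler \cite{Gub07} and Yamaki \cite{Yam17,Yam18}. Hultberg \cite{Hul26} treated GVFs of characteristic zero by means of the non-degeneracy results of \cite{GGK21}.

We know of no proof of Theorems \ref{thm:gap} and \ref{thm:bog} in positive characteristic other than that of \cite{LLY26}, which has four stages. Divisors with bad reduction are handled by equidistribution and the Gubler--Yamaki analysis of canonical measures on subvarieties. Divisors with good reduction are handled by Moret-Bailly's key formula. General subvarieties are reduced to divisors by an induction involving the arithmetic Hodge index theorem and transcendental extensions of the GVF. Finally, minimal $p$-divisible groups bound the isogeny. We replace the first three stages by one argument about ramification, and the fourth by a count of transcendence degrees.

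\subsection{Covers and Their Ramification}
Suppose that $V$ has height zero and trivial stabilizer. A form of Noether normalization (Proposition \ref{prop:noether}) makes a power $X=V^m$ a generically finite cover of an abelian variety $B$. We can arrange that the cover is separable, and its branch divisor $D$ is then ample.

Let $x$ be a generic point of $X$ and let $\sigma$ be an element of the Galois group of the cover that moves $x$. The point $\sigma x-x$ is non-constant and has height zero on average over $B$. If $\sigma$ lies in the inertia group of a valuation, then a fixed multiple of $\sigma x-x$ is close to the origin for that valuation. An auxiliary section, whose order of vanishing at the origin is much larger than its height, shows that such valuations carry no weight. This is inequality \eqref{eq:key}.

For divisorial valuations, the conclusion is that $D$ has height zero. For valuations above the places of $K$, it is that the cover is unramified over almost every skeleton of $B$. The same must hold after composing with $[\ell]\colon B\to B$, which does ramify over the skeleton at a place of bad reduction. So $B$ has good reduction almost everywhere. The translates of $D$ now define a finite map to projective space that sends all torsion points to $k$-points, and this descends $B$ to $k$ up to isogeny.

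\subsection{Earlier Ideas Used in the Proof}
Comparing a point with its conjugate under inertia is the method of Amoroso--Dvornicich \cite{AD00} and Baker--Silverman \cite{BS04} for heights in abelian extensions. Our auxiliary section is an interpolation determinant in the sense of Laurent \cite{Lau94}; auxiliary sections were applied to the Bogomolov problem by David--Philippon \cite{DP98}. Sums of copies of $V$ are central to \cite{XY22}, and \cite[\S8]{LLY26} uses the Galois closure of such a sum map to find an exceptional divisor of height zero. The sections in Proposition \ref{prop:descent} are those of Yamaki \cite{Yam17}, and the map built from their translates follows \cite[\S6]{LLY26}. Passing heights to a limit through Chow forms is the method of \cite{DHS24}.

Besides classical facts on abelian varieties and their moduli, we use the formal properties of heights over adelic curves, Raynaud's uniformization, and the formula of Debarre--Moonen \cite{DM25} for the dimension of a sum of subvarieties. All three are also used in \cite{LLY26}. No result of that paper is used here.

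\subsection{Outline of the Paper}
Sections \ref{sec:heights} and \ref{sec:local} collect the global and local background. Section \ref{sec:covers} constructs the cover, and Section \ref{sec:ram} controls its ramification. Theorem \ref{thm:bog} is proved in Section \ref{sec:bog} and Theorem \ref{thm:gap} in Section \ref{sec:uniform}.

\subsection{AI Disclosure}
This paper was written by an AI model.

\section{Heights over Globally Valued Fields}\label{sec:heights}

Varieties are integral, line bundles are written additively, and $\tau_q$ is translation by $q$. The stabilizer $\Stab(X)$ is the group of geometric points $a$ with $X+a=X$. We often use Chow's theorem that an abelian variety over an algebraically closed field acquires no new abelian subvarieties over an extension field; see \cite[\S3]{Con06}.

\subsection{Adelic Curves}
A GVF is a field with height functions on its projective spaces, subject to axioms that are linear equalities and inequalities between heights \cite{BDHS24}. Every countable GVF $K$ comes from a proper adelic curve \cite[Corollary 7.11]{BDHS24}. That is, there are absolute values $|\cdot|_v$ indexed by a measure space $(\Omega,\nu)$ such that $\log|a|_v$ is integrable with integral zero for all $a\in K^\times$, and
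\[
h(a_0:\dots:a_r)=\int_\Omega\log\max_i|a_i|_v\,d\nu(v).
\]
We write $h(a)=h(1:a)$.

Until the end of Section \ref{sec:bog}, $K$ is a countable, algebraically closed, non-archimedean GVF. We discard the archimedean places, which form a null set, and the trivial ones, which contribute nothing. The field $k$ is algebraically closed, and $\PP^r(k)$ is the set of points of height zero in $\PP^r(K)$. An abelian variety is \emph{constant} if it is a base change from $k$.

\subsection{Canonical Heights}
A symmetric line bundle $L$ on an abelian variety $A/K$ has a canonical metric on each Berkovich space $A_v^{\an}$. The resulting adelic line bundle $\ol L$ is, up to isometry, additive in $L$ and compatible with pullback by homomorphisms. For a nonzero global section $s$ put
\[
\|s\|_v=\sup_{A_v^{\an}}|s|_v,\qquad h(s)=\int_\Omega\log\|s\|_v\,d\nu(v).
\]
This integral is finite \cite[Chapter 6]{CM20}.

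Call an adelic line bundle on a projective variety $Y$ \emph{canonical} if it is the pullback of some $\ol L$, with $L$ symmetric and ample, under a morphism to an abelian variety. Let $n=\dim Y$. We use the following standard properties of intersection numbers of canonical bundles \cite{CM21,CM24}.

\begin{itemize}
\item[(H1)] The number $\ol L_0\cdots\ol L_n$ is symmetric, multilinear and non-negative.
\item[(H2)] If $\pi\colon Y\to Z$ is surjective and $r=\dim Z$, then
\[
\pi^*\ol L_0\cdots\pi^*\ol L_r\cdot\ol L_{r+1}\cdots\ol L_n=c\,(\ol L_0\cdots\ol L_r),
\]
where $c$ is the degree of the generic fiber with respect to $L_{r+1},\dots,L_n$. If $r=n$, the Chambert-Loir measures satisfy $\pi_*c_1(\pi^*\ol L)_v^n=\deg(\pi)\,c_1(\ol L)_v^n$.
\item[(H3)] The measure $\mu_v=c_1(\ol N)_v^n$ is positive of mass $N^n$. If $s$ is a nonzero section of $M$ with divisor $\sum m_RR$, then
\[
\sum_Rm_R\,(\ol N|_R)^n=\ol N^n\cdot\ol M+\int_\Omega\int_{Y_v^{\an}}\log|s|_v\,d\mu_v\,d\nu(v).
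\]
\end{itemize}

For $X\subseteq A$ of dimension $r$ one sets $\h_{A,L}(X)=(\ol L|_X)^{r+1}/((r+1)\deg_LX)$. By (H2) we have $\h_{A,L}([m]X)=m^2\h_{A,L}(X)$. In particular, abelian subvarieties and torsion points have height zero.

\begin{lemma}\label{lem:zero}
If $\h_{A,L}(X)=0$, then $\phi_0^*\ol M_0\cdots\phi_r^*\ol M_r$ vanishes on $X$ for all homomorphisms $\phi_i\colon A\to A_i$ and all symmetric ample $M_i$. Having height zero is independent of $L$, and is preserved by products and by images under homomorphisms.
\end{lemma}

\begin{proof}
Choose $c$ with every $cL-\phi_i^*M_i$ ample. By (H1), the intersection number lies between $0$ and $c^{r+1}(\ol L|_X)^{r+1}=0$. This gives independence of $L$ and, by (H2), the statement on images. On $X_1\times X_2$, each monomial in the top power of $p_1^*\ol L_1+p_2^*\ol L_2$ has at least $\dim X_i+1$ factors $p_i^*\ol L_i$ for some $i$, so it vanishes by (H2).
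\end{proof}

\begin{lemma}\label{lem:isometry}
Let $L$ be symmetric and let $q_1,\dots,q_r$ be torsion points. Any isomorphism $\sum_i\tau_{q_i}^*L\simeq rL$ can be scaled by an element of $K^\times$ to become an isometry at all places.
\end{lemma}

\begin{proof}
If $m$ kills every $q_i$, then $m^2\tau_{q_i}^*\ol L\simeq\tau_{q_i}^*[m]^*\ol L=[m]^*\ol L\simeq m^2\ol L$. So the $m^2$-th tensor power of the given isomorphism is a scalar times an isometry. Divide by an $m^2$-th root of that scalar.
\end{proof}

\subsection{Chow Forms}\label{sec:chow}
After replacing $L$ by a multiple, embed $A$ in projective space by $L$ so that $[2]$ is given by quartic forms $F_j$ with no common zero on $A$. The Nullstellensatz gives identities $X_i^e=\sum_jG_{ij}F_j$ on $A$. Let $\mathbf c$ be the tuple of coefficients of all the $F_j$ and $G_{ij}$. By Tate's telescoping argument, the logarithm of the ratio of the canonical metric to the metric defined by $\max_i|X_i|_v$ is bounded in absolute value by $\log\max\{1,|\mathbf c|_v\}$.

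The height $h_{\Ch}(Z)$ of a subvariety for the second metric is the height of its Chow form divided by $(\dim Z+1)\deg Z$ \cite[Theorem B]{CM21}. Hence
\begin{equation}\label{eq:chow}
|\h_{A,L}(Z)-h_{\Ch}(Z)|\leq h(1:\mathbf c)\qquad\text{for all }Z\subseteq A.
\end{equation}
This estimate and (H1)--(H2) also hold, classically, over the algebraic closure of a global function field.

\section{Non-Archimedean Uniformization}\label{sec:local}

Fix a place $v$, with completion $K_v$ and value group $\Gamma_v=\log|K^\times|_v$. Let $A/K$ have dimension $g$ and toric rank $t$ at $v$, so that $t=0$ means good reduction. We recall two facts from Raynaud's theory; see \cite{BL91}, \cite[\S6.5]{Ber90}, \cite[\S\S4, 7]{Gub10} and, for arbitrary value groups, \cite{GS23}.

\begin{itemize}
\item[(R1)] There is a continuous map $\trop\colon A_v^{\an}\to\R^t/\Lambda$, where $\Lambda\subseteq\Gamma_v^t$ is a lattice in $\R^t$. It is a homomorphism on points with values in any complete extension of $K_v$. Its kernel $A_v^0$ is the generic fiber of a smooth formal group scheme. The points of $A_v^0$ reducing to the identity form an open subset $A_v^+$ of $A_v^{\an}$. This is an open unit polydisc, with a group law given by integral power series.
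\item[(R2)] For symmetric ample $L$, the support of $c_1(\ol L)_v^g$ is the \emph{skeleton}. It is the image of a section $\iota$ of $\trop$ satisfying $[m]\iota(u)=\iota(mu)$. The Gauss point $\iota(u)$ is an absolute value on $K(A)$ with value group $\Gamma_v+\sum_i\Z u_i$. If $t=0$, the skeleton is one point, at which $|s|_v=\|s\|_v$ for every section $s$ of $L$.
\end{itemize}

For $a\in A_v^+$, write $|a|<1$ for the largest absolute value of its coordinates. We need a Schwarz lemma on this polydisc and a way to produce points in it.

\begin{lemma}\label{lem:schwarz}
If a section $s$ of a symmetric line bundle vanishes to order $T$ at the origin, then $|s(a)|_v\leq\|s\|_v\,|a|^T$ for all $a\in A_v^+$.
\end{lemma}

\begin{proof}
The closed polydisc of radius $\rho\in|K^\times|_v$, $\rho<1$, is a subgroup. On it the line bundle has a nowhere vanishing section $s_0$, because Tate algebras are factorial. The unit $[2]^*s_0/s_0^4$ has constant absolute value. So $\varphi=\log|s_0|_v$ is bounded and $\varphi\circ[2]-4\varphi$ is constant, which forces $\varphi$ to be constant. The power series $s/s_0$ has no terms of degree below $T$, so $|s(a)|_v\leq\|s\|_v(|a|/\rho)^T$ for $|a|\leq\rho$. Let $\rho\to1$.
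\end{proof}

\begin{lemma}\label{lem:inertia}
Let $w$ extend $v$ to a field $E\supseteq K$. Let $\sigma$ be a $K$-automorphism of $E$ with $\sigma^e=1$ that preserves $w$ and acts trivially on its residue field. Then $e(\sigma y-y)\in A_v^+(E_w)$ for every $y\in A(E)$.
\end{lemma}

\begin{proof}
The points $y$ and $\sigma y$ have the same image in $A_v^{\an}$, so $a=\sigma y-y$ lies in $A_v^0(E_w)$. The points $a,\sigma a,\dots,\sigma^{e-1}a$ have the same reduction, and their sum is zero. Hence $ea$ reduces to the identity.
\end{proof}

\section{Covers of Abelian Varieties}\label{sec:covers}

This section involves no heights and is valid over any algebraically closed field. We use the theorem of Debarre--Moonen \cite[Theorem 1.1 and Corollary 5.6]{DM25}, classical in characteristic zero: subvarieties $W,W'$ of a simple abelian variety $S$ satisfy
\begin{equation}\label{eq:DM}
\dim(W+W')=\min\{\dim W+\dim W',\ \dim S\}.
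\end{equation}

\begin{lemma}\label{lem:simple}
Let $S$ be simple of dimension $g$, and let $W_1,\dots,W_m\subseteq S$ be subvarieties with $\sum_i\dim W_i=lg$ for an integer $l$. Then some integer matrix $S^m\to S^l$ maps $W_1\times\dots\times W_m$ onto $S^l$.
\end{lemma}

\begin{proof}
We induct on $l$, over all ground fields at once; the case $l=0$ is trivial. Let $(x_1,\dots,x_m)$ be a generic point of the product, and let $j$ be least with $\dim W_1+\dots+\dim W_j\geq g$. By \eqref{eq:DM}, the point $y=x_1+\dots+x_j$ is generic in $S$, and $x_1,\dots,x_{j-1}$ are algebraic over $K(y-x_j)$.

Hence $(x_j,\dots,x_m)$ has transcendence degree $(l-1)g$ over $K'=\ol{K(y)}$. Over $K'$ it is a generic point of $W_j'\times W_{j+1}\times\dots\times W_m$, where $W_j'$ is the locus of $x_j$. Since $S_{K'}$ is simple, induction gives $l-1$ integer combinations of $x_j,\dots,x_m$ forming a generic point of $S^{l-1}$ over $K'$. Together with $y$ they form a generic point of $S^l$ over $K$.
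\end{proof}

\begin{proposition}\label{prop:noether}
Let $V\subseteq A$ be a subvariety, and let $A\to S$ be a simple quotient in which the image of $V$ is not a point. There are $m\geq1$, an abelian variety $B$ having $S$ as a factor, and a homomorphism $f\colon A^m\to B$ whose restriction to $V^m$ is surjective and generically finite.
\end{proposition}

\begin{proof}
Extend $A\to S=S_1$ to an isogeny $A\to S_1\times\dots\times S_r$ with simple factors, and put $m=\prod_j\dim S_j$. Define $w_j$ so that the image of $V$ in $S_1\times\dots\times S_j$ has dimension $w_1+\dots+w_j$. Thus $w_1>0$ and $\sum_jw_j=\dim V$.

Take a generic point $(x_1,\dots,x_m)$ of $V^m$, and let $x_{ij}$ be the image of $x_i$ in $S_j$. Let $K_j$ be the algebraic closure of $K(x_{ij'}:i\leq m,\ j'\leq j)$. Over $K_{j-1}$ the points $x_{1j},\dots,x_{mj}$ are independent, each of transcendence degree $w_j$. Put $l_j=mw_j/\dim S_j$. By Lemma \ref{lem:simple}, suitable integer combinations of these points form a generic point $y_j$ of $S_j^{l_j}$ over $K_{j-1}$. As $y_j$ is rational over $K_j$, the point $(y_1,\dots,y_r)$ is generic in $B=\prod_jS_j^{l_j}$. Finally, $\dim B=m\dim V$.
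\end{proof}

By a \emph{separable cover} $f\colon X\to B$ we mean a positive-dimensional subvariety $X$ of an abelian variety $A$, together with a homomorphism $f\colon A\to B$ making $K(X)$ a finite separable extension of $K(B)$. Let $\widetilde X$ be the normalization of $B$ in $K(X)$. By Zariski--Nagata purity, the branch locus of $\widetilde X\to B$ is a reduced divisor, possibly zero. We call it the \emph{branch divisor}. The next lemma is a familiar fact about ramified covers of abelian varieties; compare \cite{Kaw81}.

\begin{lemma}\label{lem:ample}
If $\Stab(X)$ is finite, the branch divisor $D$ of a separable cover $X\to B$ is ample.
\end{lemma}

\begin{proof}
Otherwise $D$ is invariant under a nonzero abelian subvariety $B'$ \cite[\S6]{Mum70}. Let $F=\ol{K(X)}$, and view the generic point $x\in X(F)$ also as a point of $\widetilde X$. The coset $f(x)+B'_F$ misses $D$. So the connected component $C$ through $x$ of its preimage in $\widetilde X_F$ is a finite \'etale cover of $B'_F$. By the Serre--Lang theorem \cite[\S18]{Mum70}, $C$ is an abelian variety with origin $x$.

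The birational map $\widetilde X\dashrightarrow X$ is an isomorphism near $x$. It induces a non-constant rational map $C\dashrightarrow A_F$, which must be a translate of a homomorphism. Thus $x+A'_F\subseteq X_F$ for a nonzero abelian subvariety $A'$, defined over $K$ by Chow's theorem. Since $x$ is generic, $A'$ stabilizes $X$, a contradiction.
\end{proof}

\section{Ramification of Height Zero Covers}\label{sec:ram}

We come to the main step. We begin with the auxiliary section. Its degree will not matter, so we need neither Siegel's lemma nor a zero estimate.

\begin{lemma}\label{lem:aux}
Let $S/K$ be a simple abelian variety with a symmetric ample line bundle $L$. Let $z\in S(E)$ be a non-torsion point over an extension $E/K$, and let $\eps>0$. Then some positive multiple of $L$ has a section $s$ over $K$, vanishing at the origin to an order $T>0$, such that
\[
s(z)\neq0\qquad\text{and}\qquad h(s)\leq\eps T.
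\]
\end{lemma}

\begin{proof}
Fix a nonzero $\theta\in H^0(S,L)$. For $m\geq1$ invertible in $K$, put $M=[m]^*L$ and $r=m^{2\dim S}$. We have
\[
H^0(S,M)=\bigoplus_{\alpha\in\Pic^0(S)[m]}[m]^*H^0(S,L+\alpha).
\]
For each $\alpha$, choose a torsion point $q$ with $\tau_{mq}^*L\simeq L+\alpha$. Then $[m]^*\tau_{mq}^*\theta=\tau_q^*[m]^*\theta$ gives a nonzero element of the summand indexed by $\alpha$. By Lemma \ref{lem:isometry} we obtain linearly independent $\theta_1,\dots,\theta_r\in H^0(S,M)$ with $\|\theta_i\|_v=\|\theta\|_v$ for all $v$.

Since $S$ is simple, the positive multiples of $z$ are Zariski dense in $S_E$. No nontrivial $E$-linear combination of the $\theta_i$ vanishes at all of them. So there are positive integers $a_1,\dots,a_r$ such that the section
\[
s=\det\big([a_j]^*\theta_i\big)_{1\leq i,j\leq r}
\]
of $\sum_j[a_j]^*M\simeq(m^2\sum_ja_j^2)L$ does not vanish at $z$. The ultrametric inequality gives $\|s\|_v\leq\|\theta\|_v^r$, so $h(s)\leq r\,h(\theta)$.

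For an integer $\kappa\geq1$, let $c_\kappa=\dim_K\mathcal O_{S,0}/\mathfrak m_0^\kappa$. After a change of basis in the span of the $\theta_i$, all but at most $c_\kappa$ of them vanish to order at least $\kappa$ at the origin, and so do their pullbacks by every $[a_j]$. The change of basis only multiplies $s$ by a nonzero scalar. Hence $T\geq\kappa(r-c_\kappa)$. Choose first $\kappa\geq2h(\theta)/\eps$ and then $m$ with $r\geq2c_\kappa$. This gives $\eps T\geq\eps\kappa r/2\geq h(s)$.
\end{proof}

\begin{theorem}\label{thm:ram}
Let $f\colon X\to B$ be a separable cover, where $X\subseteq A$ has height zero and trivial stabilizer.
\begin{itemize}
\item[(a)] Every component of the branch divisor has height zero.
\item[(b)] For almost every $v$, and every $\xi$ in the skeleton of $B_v^{\an}$, all extensions of $\xi$ to $K(X)$ have the same value group as $\xi$.
\end{itemize}
\end{theorem}

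\begin{proof}
Let $E/K(B)$ be the Galois closure of $K(X)/K(B)$, and let $e$ be its degree. Choose a normal projective model $Y$ of $E$ on which all conjugates of the generic point of $X$ are morphisms $Y\to X$. They all induce the same morphism $\pi\colon Y\to B$. Fix a symmetric ample $L_B$ on $B$, and put
\[
n=\dim B,\qquad\ol N=\pi^*\ol L_B,\qquad\mu_v=c_1(\ol N)_v^n,\qquad\delta=N^n.
\]

Fix $\sigma\neq1$ in $\Gal(E/K(B))$. It moves some conjugate $x\in X(E)$ of the generic point. If $\sigma x-x$ were in $A(K)$, it would stabilize $X$, because $x$ and $\sigma x$ are both generic. So $\sigma x-x\notin A(K)$, and there is a simple quotient $S$ of $A$ in which the image $y$ of $x$ satisfies $\sigma y-y\notin S(K)$. In particular
\[
z=e(\sigma y-y)\in S(E)
\]
is not torsion. We also regard $z$ as a morphism $Y\to S$.

Let $L$ and $L_A$ be symmetric ample line bundles on $S$ and $A$. Since $z$ is the image of $(x,\sigma x)$ under a homomorphism $A^2\to S$, property (H1) gives, for large $c$,
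\[
0\leq\ol N^n\cdot z^*\ol L\leq c\,\ol N^n\cdot\big(x^*\ol L_A+(\sigma x)^*\ol L_A\big).
\]
By (H2), the right side is a multiple of the intersection number $(f^*\ol L_B)^n\cdot\ol L_A$ on $X$, which is zero by Lemma \ref{lem:zero}. Thus $\ol N^n\cdot z^*\ol L=0$.

Given $\eps>0$, take $s$ and $T$ from Lemma \ref{lem:aux}, and write $\divv(z^*s)=\sum m_RR$. Then (H3) reads
\begin{equation}\label{eq:key}
\sum_Rm_R\,(\ol N|_R)^n+\int_\Omega\int_{Y_v^{\an}}\log\frac{\|s\|_v}{|z^*s|_v}\,d\mu_v\,d\nu(v)=\delta\,h(s)\leq\delta\eps T.
\end{equation}
Every summand on the left is non-negative, and so is the integrand. Part (a) will come from the sum and part (b) from the integral.

(a) Let $D$ be a component of the branch divisor. Since $\pi$ is finite over the generic point of $D$, there is a prime divisor $R\subseteq Y$ above $D$ whose inertia group is nontrivial. Take $\sigma\neq1$ in this group. Then $y$ and $\sigma y$ agree on $R$, so $z(R)=0$ and $m_R\geq T$. By \eqref{eq:key}, $(\ol N|_R)^n\leq\delta\eps$ for every $\eps>0$. By (H2), $D$ has height zero.

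(b) Let $\sigma\neq1$ be arbitrary, and let $s_j,T_j$ correspond to $\eps=1/j$. By \eqref{eq:key}, the non-negative function
\[
I_j(v)=\frac1{T_j}\int_{Y_v^{\an}}\log\frac{\|s_j\|_v}{|z^*s_j|_v}\,d\mu_v
\]
has integral at most $\delta/j$ over $\Omega$. Fatou's lemma gives $\liminf_jI_j(v)=0$ for almost every $v$. On the other hand, Lemma \ref{lem:schwarz} gives
\[
I_j(v)\geq\int_{z^{-1}(S_v^+)}-\log|z|\,d\mu_v,
\]
where the integrand is strictly positive and independent of $j$. So for almost every $v$ the open set $z^{-1}(S_v^+)$ has measure zero, and hence misses the support of $\mu_v$.

Fix a place $v$ at which this holds for each of the finitely many $\sigma\neq1$. By (H2), (R2) and compactness, $\pi$ maps the support of $\mu_v$ onto the skeleton of $B_v^{\an}$. So a given $\xi$ in the skeleton extends to an absolute value $w$ on $E$ that lies in this support. If some $\sigma\neq1$ belonged to the inertia group of $w$, Lemma \ref{lem:inertia} would give $z(w)\in S_v^+$, which we have excluded. The inertia group is therefore trivial, so $w$ has the same value group as $\xi$. All extensions of $\xi$ to $E$ are conjugate to $w$, and (b) follows.
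\end{proof}

\begin{corollary}\label{cor:good}
In the setting of Theorem \ref{thm:ram}, $B$ has good reduction at almost every place.
\end{corollary}

\begin{proof}
Let $\ell$ be a prime invertible in $K$. Then $[\ell]\circ f\colon X\to B$ is again a separable cover. Let $v$ be a place at which (b) holds for it, and suppose that $B$ has toric rank $t>0$ at $v$. As $\Gamma_v$ is countable, we can choose $u\in\R^t$ with coordinates linearly independent over $\mathbb{Q}$ modulo $\Gamma_v$. By (R2), the value group of $\iota(u)$ is strictly larger than that of $\xi=[\ell]\iota(u)=\iota(\ell u)$. Any extension of $\iota(u)$ to $K(X)$ along $f$ now contradicts (b).
\end{proof}

\section{Bogomolov Conjecture over GVFs}\label{sec:bog}

We now have an ample divisor of height zero on an abelian variety with good reduction. The next proposition turns it into a constant abelian variety by evaluating sections at torsion points.

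\begin{proposition}\label{prop:descent}
Suppose that $B/K$ has good reduction almost everywhere and carries an ample effective divisor $D$ whose components have height zero. Then $B$ is a quotient of a constant abelian variety.
\end{proposition}

\begin{proof}
Replace $D$ by $D+[-1]^*D$, so that $L=\mathcal O(D)$ is symmetric, and let $s$ be a section with divisor $D$. Apply (H3) with $\ol N=\ol M=\ol L$. Since $B$ and the components of $D$ have height zero, the last assertion of (R2) gives $h(s)=0$.

For a torsion point $q$, the theorem of the square and Lemma \ref{lem:isometry} make $s_q=\tau_q^*s\cdot\tau_{-q}^*s$ a section of $2L$ with $\|s_q\|_v\leq\|s\|_v^2$. Torsion points are dense, so these sections have no common zero. Finitely many of them define a morphism $\Phi\colon B\to\PP^r$, which is finite because $2L$ is ample. For every torsion point $x$,
\[
h(\Phi(x))=\h_{B,2L}(x)+\int_\Omega\log\max_i|s_{q_i}(x)|_v\,d\nu(v)\leq2h(s)=0.
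\]
So $\Phi$ maps all torsion points into $\PP^r(k)$.

Let $H$ be the finite group of points $a\in B(K)$ with $\Phi\circ\tau_a=\Phi$. By density, $\Phi(x+q)=\Phi(x'+q)$ holds for all torsion $q$ exactly when $x-x'\in H$. These are closed conditions on $(x,x')$, so finitely many $q$ suffice. The corresponding translates of $\Phi$ define a morphism from $B/H$ to a power of $\PP^r$ that is injective on $K$-points. Its image contains a dense set of $k$-points, so it equals $Z_K$ for a variety $Z/k$.

By injectivity, $K(B/H)$ is purely inseparable over $K(Z)$. Thus there is a dominant rational map $\rho\colon Z_K\dashrightarrow B'$, where $B'=B/H$ in characteristic zero and $B'$ is a Frobenius twist of $B/H$ otherwise. Any two $k$-points $a,b$ in the domain of $\rho$ lie on an irreducible curve in $Z$ defined over $k$. Hence $\rho(a)-\rho(b)$ lies in a homomorphic image of a constant Jacobian. These differences are dense in $B'$, so finitely many such images add up to $B'$. As $B'$ is isogenous to $B$, the proposition follows.
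\end{proof}

\begin{theorem}\label{thm:constant}
Let $V\subseteq A$ have height zero and finite stabilizer, and suppose that $V$ generates $A$. Then there are an abelian variety $A_0/k$, a subvariety $W\subseteq A_0$ and an isogeny $A\to(A_0)_K$ carrying $V$ onto $W_K$.
\end{theorem}

\begin{proof}
After dividing by $\Stab(V)$, we may assume that it is trivial. Let $S$ be a simple quotient of $A$. Since $V$ generates $A$, Proposition \ref{prop:noether} gives a generically finite surjection $f\colon V^m\to B$, with $S$ a factor of $B$.

In characteristic zero put $X=V^m$. In characteristic $p$, choose $e$ such that every element of $K(V^m)^{p^e}$ is separable over $K(B)$, and let $X$ be the image of $V^m$ under
\[
(f,\mathrm{Frob}^e)\colon A^m\longrightarrow B\times(A^m)^{(p^e)}.
\]
Then $K(X)=K(B)\cdot K(V^m)^{p^e}$, and this homomorphism is injective on points. In either case $X\to B$ is a separable cover, $\Stab(X)$ is trivial, and $X$ has height zero by Lemma \ref{lem:zero}.

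The branch divisor is ample by Lemma \ref{lem:ample}, and its components have height zero by Theorem \ref{thm:ram}(a). By Corollary \ref{cor:good} and Proposition \ref{prop:descent}, $B$ is a quotient of a constant abelian variety. Hence so is $S$, and since $S$ was arbitrary, so is $A$. By Poincar\'e reducibility and Chow's theorem, there is an isogeny $A\to(A_0)_K$ with $A_0$ defined over $k$.

Choose the data of \S\ref{sec:chow} for $A_0$ over $k$, so that $h(1:\mathbf c)=0$. By \eqref{eq:chow}, the Chow form of the image of $V$ has height zero. So this form, and with it the image, is defined over $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bog}]
The archimedean case is \cite[\S9.4]{CM24}, so let $K$ be non-archimedean. A special subvariety is a homomorphic image of $\{x\}\times G\times W_K$. Each factor has height zero, the last by \eqref{eq:chow}. So special subvarieties have height zero by Lemma \ref{lem:zero}.

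Conversely, let $V$ have height zero. Apply Poincar\'e reducibility to the identity component of $\Stab(V)$ and to the abelian subvariety generated by $V-V$, which contains it. We get an isogeny $\psi\colon A\to G\times A_1\times A_2$ with
\[
\psi(V)=G\times V_1\times\{a\},
\]
where $V_1$ generates $A_1$ and has finite stabilizer. Both $V_1$ and $a$ have height zero. By Theorem \ref{thm:constant}, we may assume that $A_1=(A_0)_K$ and $V_1=W_K$.

Choose an isogeny $\psi'$ with $\psi\circ\psi'=[m]$, a point $a'$ with $ma'=a$, and a component $W'$ of $[m]^{-1}W$. The varieties $V$ and $\psi'(G\times W'_K\times\{a'\})$ have the same image under $\psi$, so they differ by a torsion translation. The point $\psi'(a')$ has height zero. By the universal property of the trace, the restriction of $\psi'$ to $(A_0)_K$ is $\tr\circ\beta_K$ for a homomorphism $\beta\colon A_0\to\Tr_{K/k}(A)$ over $k$. Hence $V$ is special.
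\end{proof}

\section{Uniform Height Gaps in Any Characteristic}\label{sec:uniform}

We deduce Theorem \ref{thm:gap} from Theorem \ref{thm:constant} by taking an ultraproduct of counterexamples. We choose the isogeny before normalizing the heights, so as to minimize the transcendence degree of a field of definition. The characteristic is allowed to vary along the sequence.

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Suppose that the theorem fails for $(g,d)$. Then for each $n\geq1$ there is a triple $(A_n,L_n,V_n)$ as in the statement, over the algebraic closure $K_n$ of a global function field, such that
\begin{equation}\label{eq:counter}
n\,\h_{A_n,L_n}(V_n)<h_{\Fal}(B)\quad\text{for every isogeny }A_n\to B\text{ of degree at most }n.
\end{equation}

\emph{Step 1: the ultraproduct.}
For any triple $(A,L,V)$ as in the statement, the dimensions of $V,V+V,\dots$ increase strictly until they reach $g$. So the sum map $\Sigma\colon V^g\to A$ is surjective. Put $r=\dim V$ and $P=\sum_ip_i^*L$ on $V^g$. Since $gP-\Sigma^*L=\sum_{i<j}(p_i-p_j)^*L$ is nef,
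\[
\deg_LA\leq(\Sigma^*L)^g\cdot P^{gr-g}\leq g^gP^{gr}\leq g^g(g^2)!\,d^g.
\]
Thus $3L_n$ embeds $A_n$ and $V_n$ with bounded degree in a projective space of bounded dimension. Our triples are therefore geometric fibers of a family of finite type over $\Z$; see \cite[Chapters 6--7]{MFK94}.

Fix a non-principal ultrafilter $\mathcal U$ on the positive integers. Statements about $n$ are understood to hold on a set in $\mathcal U$. The triples define a triple $(A,L,V)$ over the algebraically closed field $F=\prod_nK_n/\mathcal U$. Conversely, a variety, morphism or line bundle over $F$ is defined over a finitely generated subring, and so specializes to the $K_n$. Constructible conditions pass in both directions. In particular, $V$ is integral, generates $A$ and has finite stabilizer.

\emph{Step 2: the isogeny.}
Consider the isogenies $\pi\colon A\to A'$ over $F$, together with the algebraically closed subfields $K\subseteq F$ to which the pair $(A',V')$ descends, where $V'=\pi(V)$. Choose $\pi$ and $K$ so that the transcendence degree of $K$ over the prime field is least. It is finite, so $K$ is countable.

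After a further isogeny over $K$, we may assume that $A'$ has a principal polarization \cite[\S23]{Mum70}. Fix a symmetric very ample $L'$ on $A'$ and a tuple $\mathbf c$ as in \S\ref{sec:chow}, both over $K$. Specializing gives isogenies $\pi_n\colon A_n\to A_n'$ of degree $\deg\pi$ with $V_n'=\pi_n(V_n)$. For some fixed $c$, the bundles $cL_n-\pi_n^*L_n'$ are ample. So (H1), (H2) and \eqref{eq:counter} give a constant $C>0$ with
\begin{equation}\label{eq:small}
0\leq\h_{A_n',L_n'}(V_n')\leq C\,\h_{A_n,L_n}(V_n)<\frac Cn\,h_{\Fal}(A_n').
\end{equation}

\emph{Step 3: the GVF.}
Let $\mathbf b=(\mathbf b_n)$ be a transcendence basis of $K$, and put $H_n=h(1:\mathbf b_n)$. Every $a=(a_n)\in K$ is a root of a nonzero polynomial whose coefficients are integer polynomials in $\mathbf b$. Integers have absolute value at most $1$ at all places of $K_n$, so $h(a_n)=O(H_n)$.

Over a function field, the Faltings height of a principally polarized abelian variety is a fixed multiple of the Weil height of its moduli point, for a projective embedding over $\Z$ of the minimal compactification \cite[Theorem V.2.3]{FC90}. The moduli point of $A'$ has coordinates in $K$, so $h_{\Fal}(A_n')=O(H_n)$. By \eqref{eq:small},
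\[
H_n>0\qquad\text{and}\qquad\lim_{\mathcal U}\frac{\h_{A_n',L_n'}(V_n')}{H_n}=0.
\]
The axioms of a GVF are preserved under rescaling and limits. Hence $h(x)=\lim_{\mathcal U}h(x_n)/H_n$ makes $K$ a non-archimedean GVF. Its constant field $k$ differs from $K$, because $h(1:\mathbf b)=1$.

\emph{Step 4: descent.}
For each $m\geq1$, the Chow form of $[m]V'$ specializes to that of $[m]V_n'$. Applying \eqref{eq:chow} over $K$ and then over $K_n$, we find
\[
m^2\,\h_{A',L'}(V')\leq\lim_{\mathcal U}\frac{h_{\Ch}([m]V_n')}{H_n}+h(1:\mathbf c)
\leq\lim_{\mathcal U}\frac{m^2\,\h_{A_n',L_n'}(V_n')}{H_n}+2h(1:\mathbf c)=2h(1:\mathbf c).
\]
As $m$ is arbitrary, $V'$ has height zero over $K$. It also generates $A'$ and has finite stabilizer. By Theorem \ref{thm:constant}, a further isogeny carries $(A',V')$ to a pair defined over $k$. But $k$ is a proper algebraically closed subfield of $K$, so its transcendence degree is smaller. This contradicts the choice made in Step 2.
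\end{proof}

\end{document}
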